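# From samples to stratified homeomorphism types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mäder and Waas showed that a compact Whitney stratified space with two strata can be approximated, together with its stratification, from unlabelled samples. They assume a Łojasiewicz condition and that the singularities are visible in the tangent cones. We give one algorithm that recovers the canonical Whitney stratification of every compact set definable in a polynomially bounded o-minimal structure, for example every compact subanalytic set. The number of strata and the tangent cones are unrestricted, and there is no tuning parameter. The algorithm eventually returns the exact complex of a stratified triangulation, and it locates all skeleta at a polynomial rate. For semialgebraic sets we obtain the optimal linear rate. For two strata we also remove the Whitney and Łojasiewicz conditions without assuming definability.

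## 1. Introduction

We observe a finite set $A\subset\mathbb R^N$ that is close in Hausdorff distance $d_H$ to an unknown nonempty compact set $X$. An *estimator* is a function of $A$ and a number $\varepsilon\in(0,1)$, the nominal resolution. We use the conventions $d_H(\emptyset,\emptyset)=0$, $d_H(\emptyset,S)=\infty$ for $S\ne\emptyset$, and $d(x,\emptyset)=\infty$.

### 1.1 Previous results

Call $X$ an *MW space* if it is compact, is Whitney stratified by a singular stratum $Y$ and a $q$-dimensional regular stratum, and satisfies the following two conditions.

- **(Ł)** Let $\beta(x,y)$ be the distance from $(x-y)/|x-y|$ to the tangent space of the stratum at $x$. For each compact subset of a stratum there is $a>0$ such that $\beta(x,y)\le|x-y|^a$ for $y$ in that subset and $x\in X$ uniformly close to $y$.
- **(T)** No tangent cone of $X$ at a point of $Y$ is a $q$-plane.

Mäder and Waas [MW, Main Result B] proved the following for MW spaces. Take a continuous score $\Phi$ that equals $1$ on $q$-planes and is less than $1$ on the tangent cones along $Y$. Take a threshold $u<1$ close enough to $1$, depending on $X$. Then the sample points whose $\zeta$-fold magnification has score at most $u$ converge to $Y$, as $\zeta\to\infty$ and $\zeta\,d_H(A,X)\to0$. Their persistent stratified homotopy type then converges too. The theorem gives no rate. They leave the case of more strata open and name the Whitney umbrella as an obstacle [MW, §1.3].

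Other guarantees concern local invariants or special singularities.

- Bendich, Mukherjee and Wang [BMW] cluster sample points by local homology at a chosen scale.
- Mileyko [Mi] recovers the local homology of Whitney stratified sets away from the boundaries of strata, at scales that depend on the set.
- Lim, Oberhauser and Nanda [LON] detect the intersection of two transverse manifolds of equal dimension.
- Aamari and Berenfeld [AB] estimate the layers of a union of immersed closed manifolds at minimax rates, but do not locate their intersections. Martinez, Tang and Lin [MTL] learn distributions on unions of manifolds.

The algorithms in [AS, HN] compute stratifications of any depth, but their input is a triangulation or a system of equations. I know of no earlier result that recovers the Whitney stratification of an arbitrary compact semialgebraic set from samples.

### 1.2 New results

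Fix $N\ge1$ and a finite $r\ge2$. The *canonical Whitney filtration* [Ma]
$$X=\Sigma_NX\supset\Sigma_{N-1}X\supset\dots\supset\Sigma_0X$$
is defined by descending induction. Let $M_j$ be the set of points of $\Sigma_jX$ near which $\Sigma_jX$ is a $j$-dimensional $C^r$ submanifold. Let $S_j$ be the largest open subset of $M_j$ on which all pairs $(S_i,M_j)$ with $i>j$ satisfy Whitney's condition (b). Put $\Sigma_{j-1}X=\Sigma_jX\setminus S_j$. The $S_j$ are the strata and the $\Sigma_jX$ are the skeleta.

Let $B_X$ be the closed ball about $0$ of radius $1+\max_{x\in X}|x|$. A *filtered complex* $\mathbf K$ is a finite simplicial complex $K$ with subcomplexes $K_0\subset\dots\subset K_N\subset K$. A *stratified triangulation* of $X$ is a pair $(\mathbf K,h)$, where $h:|K|\to B_X$ is a homeomorphism with $h(|K_j|)=\Sigma_jX$ for all $j$. Thus $\mathbf K$ determines the stratified homeomorphism type of $X$, and hence its stratified homotopy type. It also determines the topological type of the embedding.

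Call a nonempty compact set *tame* if it is definable in some polynomially bounded o-minimal expansion of the real field. This is the setting in which [MW] verify (Ł). It includes all nonempty compact semialgebraic and subanalytic sets.

**Theorem 1 (main theorem).** There is an algorithm, depending only on $N$ and $r$, that maps $(A,\varepsilon)$ to a filtered complex $\widehat{\mathbf K}$ and a piecewise linear map $\hat h:|\widehat K|\to\mathbb R^N$, with the following property. Every tame $X$ has a stratified triangulation $(\mathbf K,h)$ such that for every $\theta>0$ there are $\alpha,\varepsilon_0>0$ with
$$\widehat{\mathbf K}=\mathbf K,\qquad \sup|\hat h-h|\le\varepsilon^\alpha$$
whenever $\varepsilon\le\varepsilon_0$ and $d_H(A,X)\le\varepsilon^\theta$. In particular, $d_H(\hat h(|K_j|),\Sigma_jX)\le\varepsilon^\alpha$ for all $j$.

The sampling regime of [MW] is covered by $\varepsilon=1/\zeta$ and $\theta=1$. For a tame MW space we have $\Sigma_{q-1}X=Y$. So on tame sets Theorem 1 improves their theorem in five ways:

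1. The number of strata is arbitrary. A compact piece of the Whitney umbrella is covered, including its pinch point.
2. Condition (T) is dropped. The two tangent circles that [MW] exclude are covered.
3. No dimension, score or threshold has to be supplied.
4. The convergence has a polynomial rate.
5. The stratified homeomorphism type is recovered exactly, where [MW] approximate a persistent homotopy type.

Theorem 1 follows from a general principle. Let $\mathcal L$ be the language of ordered rings with one extra $N$-ary predicate. For a parameter-free $\mathcal L$-formula $\varphi$, let $\varphi(X)$ be the set it defines in $\mathbb R_X=(\mathbb R,<,+,\cdot,X)$.

**Theorem 2 (first-order constructions can be learned).** From $\varphi$ one can effectively construct an algorithm $E_\varphi$, whose outputs are finite sets, with the following property. For every tame $X$ with $\varphi(X)$ bounded and every $\theta>0$, there are $\alpha,\varepsilon_0>0$ such that
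$$d_H(E_\varphi(A,\varepsilon),\varphi(X))\le\varepsilon^\alpha$$
whenever $\varepsilon\le\varepsilon_0$ and $d_H(A,X)\le\varepsilon^\theta$. For fixed $\varphi$, the number of arithmetic operations, root extractions and comparisons is polynomial in $|A|+1/\varepsilon$.

**Theorem 3 (linear rate).** Let $\mathcal R$ be an o-minimal expansion of the real field in a countable language, such as the real field or the real exponential field. There is an estimator $(A,\varepsilon)\mapsto(\widehat X,\widehat{\mathbf K})$ with the following property. For every nonempty compact $X$ definable in $\mathcal R$ with parameters, there are $C,\varepsilon_0>0$ and $\mathbf K$ such that $d_H(A,X)\le\varepsilon\le\varepsilon_0$ implies:

- $\widehat{\mathbf K}=\mathbf K$, and both $X$ and $\widehat X$ have stratified triangulations with complex $\mathbf K$;
- $d_H(\Sigma_j\widehat X,\Sigma_jX)\le C\varepsilon$ for all $j$.

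For the real field, the estimator is computable on rational input.

The next theorem covers every MW space, definable or not. For a nonempty set $S$, define a Reifenberg-type flatness number
$$e_S(x,s)=\inf_P\ \sup_{|z-x|\le s}|d(z,S)-d(z,P)|,$$
where $P$ ranges over affine $q$-planes.

**Theorem 4 (two strata).** Let $Y\subset X$ be compact sets such that $X\setminus Y$ is a $q$-dimensional $C^2$ submanifold. Suppose that $\liminf_{s\to0}e_X(y,s)/s>0$ for all $y$ in a dense subset of $Y$. Then
$$\widehat Y=\{a\in A:\ e_A(a,\varepsilon^{1/2})>\varepsilon^{3/4}\}$$
converges to $Y$ in $d_H$ as $\varepsilon\to0$, uniformly over all $A$ with $d_H(A,X)\le\varepsilon$. Every MW space satisfies these hypotheses.

**Theorem 5 (limits).** Consider inputs with $d_H(A,X)\le\varepsilon$, and allow all constants to depend on $X$.

1. No estimator of $\Sigma_0X$ has error $o(\varepsilon)$ for all compact semialgebraic $X$.
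2. No estimator of $\Sigma_0X$ has error $O(\varepsilon)$ for all compact subanalytic $X\subset\mathbb R^2$.
3. No estimator decides whether $\Sigma_0X=\emptyset$, correctly for all small $\varepsilon$, both on all compact semialgebraic sets and on all MW spaces in $\mathbb R^3$.

So the rate in Theorem 3 is optimal, and it cannot be attained in Theorem 1. Also, no single estimator extends Theorem 1 to the non-tame spaces of Theorem 4.

As in [MW], the guarantees are asymptotic for each fixed $X$. This is unavoidable, because the finite set $A$ is itself tame. I do not determine the best exponent $\alpha$ for subanalytic sets. The algorithms of Theorems 1–3 are not claimed to be practical.

## 2. Tools from o-minimality

We use the following facts about o-minimal expansions of the real field. "Definable" allows parameters and "$\emptyset$-definable" does not.

**(F1) Cells** [vdD, Ch. 3, 4, 7]. A definable set is a finite union of $C^r$ cells. Cells are locally closed, and a $k$-dimensional cell projects injectively to some coordinate space $\mathbb R^k$. Definable maps are continuous on the cells of some decomposition. Definable functions of one variable have one-sided limits in $[-\infty,\infty]$. If $S\neq\emptyset$ is definable, then $\dim(\overline S\setminus S)<\dim S$.

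**(F2) Choice** [vdD, Ch. 6]. A $\emptyset$-definable family of nonempty sets has a $\emptyset$-definable section. A $\emptyset$-definable equivalence relation has a $\emptyset$-definable set of representatives.

It follows that if some definable object has a given parameter-free first-order property, then some $\emptyset$-definable object has it. Indeed, choose a $\emptyset$-definable point in the set of parameters that work.

**(F3) Triangulation** [vdD, Ch. 8]. A compact definable set is definably homeomorphic to a finite complex, in such a way that finitely many given closed definable subsets correspond to subcomplexes.

**(F4) Whitney stratification** [Lo, NTT, DM]. For disjoint definable $C^r$ submanifolds $S$ and $M\ne\emptyset$, the points of $M$ where $(S,M)$ fails condition (b) form a set of dimension less than $\dim M$. Every definable set has a finite definable Whitney stratification of any prescribed finite smoothness.

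**(F5) Triviality** [vdD, Ch. 9]. A continuous definable map is definably trivial over each piece of some finite definable partition of its target.

**(F6) Łojasiewicz inequality** [DM]. Suppose the structure is polynomially bounded. If $\omega:(0,1]\to[0,\infty)$ is definable and bounded, and $\omega(0+)=0$, then $\omega(\delta)\le C\delta^\gamma$ for some $C,\gamma>0$.

By (F1), (F4) and descending induction, $\dim\Sigma_jX\le j$ for definable $X$, and the $S_j$ partition $X$.

Being locally the graph of a $C^r$ map over a coordinate plane is a first-order condition. So is condition (b). Hence there are $\mathcal L$-formulas $\varphi_j$, independent of $X$, with $\Sigma_jX=\varphi_j(X)$. The same holds for $B_X$.

If $X$ is tame, then $\mathbb R_X$ is itself o-minimal and polynomially bounded, since its definable sets are definable in any structure that defines $X$. So (F1)–(F6) hold in $\mathbb R_X$.

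## 3. Proof of Theorem 2

A *construction* $F$ assigns to each tame $X$ a compact, possibly empty set $F(X)\subset\mathbb R^m$ definable in $\mathbb R_X$. The number $m$ is fixed. We call $F$ *learnable* if some algorithm $\widehat F(A,\varepsilon)$ approximates it as in Theorem 2, with the stated bound on the number of operations.

An error bound $C\varepsilon^\alpha$ suffices, since it is at most $\varepsilon^{\alpha/2}$ for small $\varepsilon$. We often omit the argument $X$. Put $I=[-1,1]$ and $\rho=\min(1,d_H)$.

**Lemma 3.1.**

(a) The construction $X\mapsto X$ is learnable. So is each constant compact semialgebraic set defined over $\mathbb Q$.

(b) Finite unions, products, coordinate permutations and coordinate projections of learnable constructions are learnable.

(c) If $G\subset I^m$ is learnable, then so is $\operatorname{hyp}G=\{(z,t)\in I^m\times[0,1]:t\le d(z,G)\}$.

*Proof.* (a) For $X$, return $A$. For a constant set, return the points of $\varepsilon\mathbb Z^m$ within distance $m\varepsilon$ of it. By quantifier elimination this is a fixed quantifier-free test on the point and $\varepsilon$.

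(b) Apply the same operation to the estimates.

(c) We have $d_H(\operatorname{hyp}G,\operatorname{hyp}\widehat G)\le d_H(G,\widehat G)$. Return $\varepsilon\mathbb Z^{m+1}\cap\operatorname{hyp}\widehat G$. This set is $O(\varepsilon)$-dense in $\operatorname{hyp}\widehat G$: round $z$ towards $0$, and then lower $t$ to an admissible grid value. ∎

Intersections and differences need a tolerance that matches the unknown accuracy of their inputs. We choose it by Lepski's method [Le].

**Lemma 3.2.** Let $F,G$ be learnable and let $H$ be a construction. Let $D_\delta(P,Q)$ be an operation on finite sets, computable with polynomially many operations. Suppose that for each tame $X$ there are $C,\gamma>0$ such that
$$\rho(D_\delta(P,Q),H)\le C\delta^\gamma$$
whenever $0<\delta\le1$, $d_H(P,F)\le\delta$ and $d_H(Q,G)\le\delta$. Then $H$ is learnable.

*Proof.* For $n\ge1$ put
$$H_n=D_{\varepsilon^{1/n}}(\widehat F,\widehat G),\qquad \psi_n=n\,\varepsilon^{1/n^2}.$$
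The sequence $\psi_n$ is increasing. Let $\hat n$ be the least $n$ such that
$$\rho(H_n,H_k)\le2\psi_k\quad\text{for all }k\ge n. \tag{1}$$
Return $H_{\hat n}$. The inequality in (1) is automatic for $k\ge1/\varepsilon$, because then $\psi_k\ge1$. So $\hat n$ exists and is found with polynomially many operations.

Fix $X$ and $\theta$. For small $\varepsilon$, both $\widehat F$ and $\widehat G$ have error at most $\varepsilon^\alpha$, for some $\alpha>0$. Fix an integer $n_0\ge\max(1/\alpha,C,1/\gamma)$. For all $n\ge n_0$,
$$\rho(H_n,H)\le C\varepsilon^{\gamma/n}\le\psi_n.$$
Hence $n_0$ satisfies (1), and $\hat n\le n_0$. Therefore
$$\rho(H_{\hat n},H)\le\rho(H_{\hat n},H_{n_0})+\psi_{n_0}\le3n_0\,\varepsilon^{1/n_0^2}.$$
For small $\varepsilon$ this is less than $1$, so it also bounds $d_H$. ∎

**Lemma 3.3.** If $F,G\subset\mathbb R^m$ are learnable, then so are $F\cap G$ and $\overline{F\setminus G}$.

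*Proof.* Let $P,Q$ be finite sets within Hausdorff distance $\delta$ of $F,G$ respectively.

For $H=F\cap G$, put
$$D_\delta=\{p\in P:d(p,Q)\le2\delta\},\qquad T_\delta=\{x:d(x,F)\le\delta,\ d(x,G)\le3\delta\}.$$
Then $D_\delta\subset T_\delta$, and each point of $H$ is within $\delta$ of $D_\delta$. As $\delta\to0$, the compact sets $T_\delta$ decrease to $H$.

For $H=\overline{F\setminus G}$, put
$$D_\delta=\{p\in P:d(p,Q)>2\delta\},\qquad T_\delta=\{x\in F:d(x,G)\ge5\delta\}.$$
A point of $F$ within $\delta$ of some $p\in D_\delta$ cannot lie in $G$. So each point of $D_\delta$ is within $\delta$ of $H$. A point $p\in P$ within $\delta$ of $T_\delta$ has $d(p,Q)\ge3\delta$. So each point of $T_\delta$ is within $\delta$ of $D_\delta$. As $\delta\to0$, the sets $T_\delta$ increase to a dense subset of the compact set $H$.

In both cases put $\omega(\delta)=\rho(T_\delta,H)$. Then
$$\rho(D_\delta,H)\le\delta+\omega(\delta),$$
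and $\omega(0+)=0$ by compactness. This includes the case $H=\emptyset$, where $T_\delta$ and $D_\delta$ are empty for small $\delta$. The function $\omega$ is definable in $\mathbb R_X$. Apply (F6) and Lemma 3.2. ∎

Call an assignment $X\mapsto Y(X)\subset I^m$ *constructible* if
$$Y=\bigcup_{i=1}^s(F_i\setminus G_i)$$
for learnable $F_i,G_i\subset I^m$, with $s$ independent of $X$. Learnable constructions are closed under finite unions and intersections, and they include $\emptyset$ and $I^m$. So the constructible assignments form a Boolean algebra. By Lemma 3.3, the closure of a constructible assignment is learnable.

The key step is closure under projection. Its use of compact approximations and descent on dimension is in the spirit of Wilkie's theorem of the complement [Wi]; see also [GV].

**Lemma 3.4.** Let $\pi:I^{m+1}\to I^m$ be the coordinate projection. The image under $\pi$ of a constructible assignment is constructible.

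*Proof.* It suffices to treat $Y=\pi(F\setminus G)$. The construction
$$E=\{(\pi z,t):z\in F,\ 0\le t\le\min(1,d(z,G))\}$$
is a projection of $(F\times[0,1])\cap\operatorname{hyp}G$, so it is learnable. Its slices $E_t=\{y:(y,t)\in E\}$ are compact and decrease as $t$ grows. Since $G$ is closed, $Y=\bigcup_{t>0}E_t$.

For a learnable $L\subset I^m$, define
$$P(L)=\overline{L\cap Y}=\pi\Big(\overline{(F\cap(L\times I))\setminus G}\Big),$$
$$Q(L)=\Big\{y:(y,0)\in\overline{(L\times[0,1])\setminus E}\Big\},$$
$$L'=P(L)\cap Q(L).$$
All three are learnable subsets of $L$, by Lemmas 3.1 and 3.3.

If $y\in L\setminus Y$, then $(y,t)\notin E$ for all $t>0$, so $y\in Q(L)$. Also $L\cap Y\subset P(L)$. These two facts give
$$L\cap Y=(L\setminus Q(L))\cup(L'\cap Y). \tag{2}$$

We claim that, for each tame $X$, the set $L'$ has empty interior in $L$. In the rest of this paragraph "open" means open in $L$. Suppose that $L'$ contains a nonempty open set $U$. Since $U\subset P(L)$, the set $U\cap Y$ is dense in $U$. By (F1), $L\cap Y$ is a finite union of locally closed sets. One of them is dense in a nonempty open subset of $U$. Being open in its own closure, it contains a nonempty open set $U_1\subset U$. The locally compact space $U_1$ is covered by the closed sets $E_{1/n}$. By Baire's theorem, some $E_{1/n}$ contains a nonempty open set $V\subset U_1$. Then $V\times[0,1/n)\subset E$, so $V$ misses $Q(L)$. This contradicts $V\subset L'$ and proves the claim.

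Thus $L\setminus L'$ is dense in $L$. By (F1), $\dim L'<\dim L$ whenever $L\ne\emptyset$.

Put $L_0=I^m$ and $L_{k+1}=L_k'$. Then $L_{m+1}=\emptyset$ for every tame $X$. Iterating (2) gives
$$Y=\bigcup_{k=0}^m\big(L_k\setminus Q(L_k)\big).$$
So $Y$ is constructible. ∎

*Proof of Theorem 2.* Let $\tau:\mathbb R^m\to(-1,1)^m$ apply $t\mapsto t/(1+|t|)$ to each coordinate. We show by induction on $\varphi(x_1,\dots,x_m)$ that $X\mapsto\tau(\varphi(X))$ is constructible.

After introducing auxiliary quantified variables, we may assume that each atomic formula has one of two forms.

- It is $p(x)\ge0$ for an integer polynomial $p$. The image under $\tau$ is closed in $(-1,1)^m$, so it equals its closure minus $\partial I^m$. Both sets are learnable by Lemma 3.1(a).
- It is the extra predicate applied to distinct variables. Up to a permutation of coordinates, the image is $(\tau(X)\times I^{m-N})\setminus\partial I^m$. Here $\tau(X)$ is learnable because $\tau$ is Lipschitz.

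Connectives correspond to Boolean operations inside $I^m\setminus\partial I^m$. Existential quantifiers are handled by Lemma 3.4. This completes the induction.

So $\overline{\tau(\varphi(X))}$ is learnable. Let $E_\varphi$ apply $\tau^{-1}$ to those points of its estimate that lie in the open cube. If $\varphi(X)$ is bounded, then $\overline{\tau(\varphi(X))}$ is a compact subset of the open cube, and $\tau^{-1}$ is Lipschitz near it. This gives the error bound.

The algorithm is a finite composition of the operations in Lemmas 3.1–3.3. The composition is determined effectively by $\varphi$ and does not depend on $X$. ∎

Applying Theorem 2 to the formula $\sigma\wedge(x=0)$, and testing whether the output is empty, gives the following.

**Corollary 3.5.** From an $\mathcal L$-sentence $\sigma$ one can construct a test with the following property. For each tame $X$ and $\theta>0$, the test correctly decides whether $\sigma$ holds in $\mathbb R_X$, for all small $\varepsilon$ and all $A$ with $d_H(A,X)\le\varepsilon^\theta$.

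## 4. Proof of Theorem 1

We use that a triangulation of $X$ can be defined from $X$ itself, and that its correctness is a first-order sentence. We search through these sentences, as in Gold's identification by enumeration [Go].

Realize each finite complex with standard basis vectors as its vertices. Effectively enumerate all pairs $(\mathbf K^i,\chi_i)$, where $\mathbf K^i$ is a filtered complex and $\chi_i(u,x)$ is a parameter-free $\mathcal L$-formula. Here $u$ ranges over the ambient space of $|K^i|$ and $x$ over $\mathbb R^N$. Let $\sigma_i$ be the statement:

> $\chi_i$ defines the graph of a homeomorphism $|K^i|\to B_X$ that maps $|K^i_j|$ onto $\Sigma_jX$ for every $j$.

By Section 2, $\sigma_i$ is an $\mathcal L$-sentence.

**The algorithm.**

1. Find the least $i\le1/\varepsilon$ for which the test of Corollary 3.5 accepts $\sigma_i$. Put $\widehat{\mathbf K}=\mathbf K^i$.
2. Compute $\widehat\Gamma=E_{\chi_i}(A,\varepsilon)$.
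3. Subdivide $K^i$ to mesh at most $\varepsilon$. For each vertex $v$ of the subdivision, choose $(u,x)\in\widehat\Gamma$ with $|u-v|$ minimal, and put $\hat h(v)=x$. Extend $\hat h$ linearly.

If no $i$ is found, or if $\widehat\Gamma$ is empty, return a fixed default output.

**Correctness.** Let $X$ be tame. Apply (F3) in the structure $\mathbb R_X$ to $B_X$ and its subsets $\Sigma_jX$. Then remove the parameters by (F2). This shows that some $\sigma_i$ is true. Let $i_0$ be the least such index, and let $(\mathbf K,h)$ be the stratified triangulation that it describes.

Fix $\theta$. For small $\varepsilon$, the finitely many tests for $\sigma_1,\dots,\sigma_{i_0}$ are all correct. So the algorithm selects $i_0$, and $\widehat{\mathbf K}=\mathbf K$. By Theorem 2, $\widehat\Gamma$ is within Hausdorff distance $\delta=\varepsilon^{\alpha'}$ of the graph of $h$, for some $\alpha'>0$.

Let $(u,x)$ be the pair chosen for a vertex $v$. Then $|u-v|\le\delta$. Also $(u,x)$ is within $\delta$ of some point $(u',h(u'))$. If $w$ lies in a simplex of the subdivision with vertex $v$, then $|u'-w|\le2\delta+\varepsilon$. Hence
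$$|\hat h(v)-h(w)|\le\delta+\omega_h(2\delta+\varepsilon),$$
where $\omega_h$ is the modulus of continuity of $h$. By convexity, the same bound holds for $|\hat h(w)-h(w)|$. By (F6), $\omega_h(s)\le Cs^\gamma$. This proves the theorem. ∎

Since $\theta$ need not be known, random samples require no input besides the points.

**Corollary 4.1.** Let $\mu$ be a probability measure with tame support $X$. Suppose that $\mu(B(x,s))\ge cs^b$ for all $x\in X$ and $s\le1$. Let $A_n$ consist of $n$ independent draws from $\mu$, each moved arbitrarily by at most $n^{-\kappa}$. The constants $b,c,\kappa>0$ are unknown. Then there is $\alpha>0$ such that, almost surely, for all large $n$ the algorithm applied to $(A_n,1/n)$ returns $\mathbf K$ and satisfies $\sup|\hat h-h|\le n^{-\alpha}$.

*Proof.* Put $s=n^{-1/(2b)}$, and cover $X$ by $O(s^{-N})$ balls of radius $s$ centred on $X$. The probability that some ball contains no draw is $O(s^{-N}e^{-c\sqrt n})$, which is summable. By the Borel–Cantelli lemma, eventually $d_H(A_n,X)\le2s+n^{-\kappa}$. Apply Theorem 1 with $0<\theta<\min(\kappa,1/(2b))$. ∎

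## 5. Proof of Theorem 3

In this section definability refers to $\mathcal R$. Call $c\in\mathbb R^k$ *generic* if it lies in no $\emptyset$-definable set with empty interior. Every $\emptyset$-definable set $S$ containing a generic point is a neighbourhood of that point, because $S\setminus\operatorname{int}S$ has empty interior.

The next lemma sharpens the generic Hausdorff continuity of definable families (see, for example, [HW]). Part (a) is of a familiar type, and we prove it by an Ekeland-style minimization.

**Lemma 5.1.** Let $(Z_t)_{t\in T}$ be a $\emptyset$-definable family of compact subsets of $\mathbb R^N$, with $T\subset\mathbb R^k$ and $k\ge1$. Let $c\in T$ be generic, and put $\Delta(t,s)=d_H(Z_t,Z_s)$.

(a) There is $L$ such that $\Delta(t,s)\le L|t-s|$ for all $t,s$ near $c$.

(b) If the $Z_t$ are nonempty and pairwise distinct, there is $L'$ such that $|t-s|\le L'\Delta(t,s)$ for all $t,s$ near $c$.

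*Proof.* (a) If $Z_c$ is empty, so are all nearby fibres. Assume that it is nonempty. Let $Z\subset\mathbb R^k\times\mathbb R^N$ be the total space and $\pi:Z\to\mathbb R^k$ the projection. By (F5), (F2) and genericity, $\pi$ is trivial over a neighbourhood of $c$.

By (F4) and (F2), $Z$ has a $\emptyset$-definable Whitney stratification of class $C^{N+2}$. By Sard's theorem, the critical values of $\pi$ on the strata form a set with empty interior. This set is $\emptyset$-definable. Hence there is a closed ball $B$ about $c$ such that $Z_B=\pi^{-1}(B)$ is compact and $\pi$ is a submersion on each stratum at every point of $Z_B$.

For $z\in Z_B$, let $T_z$ be the tangent space of its stratum, and put
$$\nu(z)=\min_{v\in\mathbb R^k,\ |v|=1}|\operatorname{proj}_{T_z}(v,0)|.$$
The submersion property gives $\nu>0$. Whitney's condition (a) makes $\nu$ lower semicontinuous. So $\nu\ge2\kappa$ on $Z_B$ for some $\kappa>0$.

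Let $t,s$ be close to $c$, and let $z_0\in\pi^{-1}(t)$. Let $z$ minimize
$$|\pi z-s|+\kappa|z-z_0|$$
on $Z_B$. The minimum is at most $|t-s|$, so $\pi z$ lies in the interior of $B$. Suppose that $\pi z\ne s$. Then the gradient of the first term along the stratum of $z$ has norm at least $2\kappa$, while the second term is $\kappa$-Lipschitz. This contradicts minimality. So $\pi z=s$ and $|z-z_0|\le|t-s|/\kappa$. Exchanging $t$ and $s$ proves (a).

(b) We first show that
$$\liminf_{s\to c}\Delta(c,s)/|s-c|>0. \tag{3}$$
Suppose not. Then there are $\lambda_n\downarrow0$ and unit vectors $v_n\to v$ with $\Delta(c,c+\lambda_nv_n)=o(\lambda_n)$. By (a), $\Delta(c,c+\lambda_nv)=o(\lambda_n)$. One-sided limits exist by (F1), so $\Delta(c,c+\lambda v)=o(\lambda)$ as $\lambda\downarrow0$.

The set of interior points $t$ of $T$ that admit a unit vector $v$ with $\Delta(t,t+\lambda v)=o(\lambda)$ is $\emptyset$-definable. It contains $c$, so it is a neighbourhood of $c$. By (F2) we can choose such a vector $v(t)$ in a $\emptyset$-definable way. By (F1) and genericity, $v(t)$ is continuous near $c$.

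Peano's theorem gives a $C^1$ curve $\gamma$ with $\gamma(0)=c$ and $\gamma'=v(\gamma)$. By (a),
$$\Delta(\gamma(u),\gamma(u+\lambda))=o(\lambda)\quad\text{as }\lambda\downarrow0,$$
for each small $u\ge0$. So the continuous function $u\mapsto\Delta(c,\gamma(u))$ has right derivative zero, and it vanishes identically. But $\gamma$ is not constant and the fibres are distinct. This contradiction proves (3).

By (3), for some integer $n$ the property
$$|t-s|\le n\,\Delta(t,s)\quad\text{for all }s\in T\text{ with }|s-t|\le1/n$$
holds at $t=c$. It is a $\emptyset$-definable property of $t$, so it holds for all $t$ near $c$. ∎

A *good family* consists of a $\emptyset$-definable family $(Z_t)_{t\in B}$ of nonempty compact sets over a closed rational box $B\subset\mathbb R^k$ with $k\ge0$, a filtered complex $\mathbf K$, an integer $L$, and a parameter-free formula $\chi(t,u,x)$. We require, for all $t,s\in B$:

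1. $\chi(t,\cdot,\cdot)$ defines a stratified triangulation of $Z_t$ with complex $\mathbf K$;
2. $d_H(Z_t,Z_s)\le L|t-s|$;
3. $d_H(\Sigma_jZ_t,\Sigma_jZ_s)\le L\,d_H(Z_t,Z_s)$ for all $j$.

**Lemma 5.2.** Every nonempty compact definable $X$ belongs to a good family.

*Proof.* By (F2), $X=Z_c$ for some $\emptyset$-definable family $(Z_t)_{t\in T}$ of pairwise distinct nonempty compact sets, with $T\subset\mathbb R^k$. Choose such a family with $k$ minimal. If $k=0$, the claim follows from (F3) and (F2).

Let $k\ge1$. Then $c$ is generic. Otherwise $c$ would lie in a $\emptyset$-definable cell in $T$ of dimension less than $k$, and projecting that cell would lower $k$.

Apply Lemma 5.1(a) to the families $(\Sigma_jZ_t)$, and Lemma 5.1(b) to $(Z_t)$. This gives conditions 2 and 3 near $c$.

By (F3), some formula $\chi_0(b,u,x)$ with a parameter $b$ defines a stratified triangulation of $X$, with some complex $\mathbf K$. The set of $t$ for which some $b$ does the same for $Z_t$ is $\emptyset$-definable and contains $c$. Choose $b=b(t)$ by (F2). This gives condition 1 near $c$. Finally, restrict to a small rational box around $c$. ∎

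*Proof of Theorem 3.* The language is countable, so we can enumerate the good families. Given $(A,\varepsilon)$, find the least $i\le1/\varepsilon$ such that the $i$-th family has a member within Hausdorff distance $\varepsilon$ of $A$. Return such a member $\widehat X$ and the complex of that family. If there is no such $i$, return a default.

Let $i_0$ be the least index of a family containing $X$. By condition 2, each good family is compact in $d_H$. So $X$ has positive distance from the union of the families with index less than $i_0$. Once $2\varepsilon$ is smaller than this distance and $1/\varepsilon\ge i_0$, the estimator selects $i_0$.

Then $X$ and $\widehat X$ lie in the same good family, and $d_H(X,\widehat X)\le2\varepsilon$. Conditions 1 and 3 give the conclusion with $C=2L$.

For the real field, goodness is a first-order sentence. So is the existence of a member within $\varepsilon$ of $A$, when the input is rational. Tarski's decision procedure decides both, and yields an algebraic parameter for $\widehat X$. ∎

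## 6. Proof of Theorem 4

We have $|e_A-e_X|\le\varepsilon$. Also $e_S(x,s)\le e_S(x',s')$ whenever $B(x,s)\subset B(x',s')$. Fix $\eta>0$.

The set $\{x\in X:d(x,Y)\ge\eta/2\}$ is a compact subset of the $C^2$ manifold $X\setminus Y$. Comparing with affine tangent planes, Taylor's theorem gives $e_X(x,s)\le Cs^2$ on this set, uniformly for small $s$.

Let $a\in A$ satisfy $d(a,Y)\ge\eta$, and choose $x\in X$ within $\varepsilon$ of $a$. For small $\varepsilon$,
$$e_A(a,\sqrt\varepsilon)\le e_X(x,2\sqrt\varepsilon)+\varepsilon\le(4C+1)\varepsilon<\varepsilon^{3/4}.$$
So every point of $\widehat Y$ is within $\eta$ of $Y$.

Conversely, choose a finite $\eta$-net of $Y$ from the given dense subset. There is $c>0$ such that $e_X(y,s)\ge cs$ for all net points $y$ and all small $s$. If $a\in A$ is within $\varepsilon$ of such a $y$, then for small $\varepsilon$,
$$e_A(a,\sqrt\varepsilon)\ge e_X(y,\sqrt\varepsilon/2)-\varepsilon\ge c\sqrt\varepsilon/2-\varepsilon>\varepsilon^{3/4}.$$
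So $a\in\widehat Y$. Hence $d_H(\widehat Y,Y)\le\eta+\varepsilon$ for small $\varepsilon$, which proves convergence.

Now let $X$ be an MW space and let $y\in Y$. The magnifications of $X$ at $y$ converge on the unit ball to the tangent cone $T$ [MW, §4.3]. Using the magnification factor $1/(2s)$, we get
$$s^{-1}d(y+sz,X)\to d(z,T)\quad\text{uniformly for }|z|\le1.$$
Suppose that $\liminf e_X(y,s)/s=0$. Then a limit of rescaled planes is an affine $q$-plane $P$ with $d(\cdot,P)=d(\cdot,T)$ on the unit ball. Since $T$ is a closed cone, this forces $T=P$, contrary to (T). ∎

## 7. Proof of Theorem 5

**Part 1.** For a one-point set, $\Sigma_0\{x\}=\{x\}$. Suppose that an estimator has error $o(\varepsilon)$ on each such set. Then for some $n\ge2$ there are uncountably many $x$ for which the error is at most $\varepsilon/2$ whenever $\varepsilon\le1/n$. Choose two of them, $x\ne x'$, with $\varepsilon:=|x-x'|/2\le1/n$. Their midpoint is an admissible sample for both. The output on this sample cannot be within $\varepsilon/2$ of both points. ∎

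**Part 2.** Consider the real Banach space of bounded holomorphic functions on $\{|\operatorname{Im}z|<1\}$ that are real on $\mathbb R$. Let $\mathcal U$ be its open ball of radius $1/4$ about $0$.

For $g\in\mathcal U$, Cauchy's estimate gives $|g'|\le1/4$ on $\mathbb R$. So $x-g(x)$ has a unique real zero $z_g$. It lies in $(-1/4,1/4)$ and depends continuously on $g$. Put
$$X^g=\{(x,y):|x|\le1,\ y=0\text{ or }y=(x-g(x))^2\}.$$
This set is compact and subanalytic. Its skeleton $\Sigma_0X^g$ consists of $(z_g,0)$ and the four endpoints. Hence
$$d_H(\Sigma_0X^f,\Sigma_0X^g)\ge|z_f-z_g|,$$
$$d_H(X^f,X^g)\le\Delta(f,g):=\max_{|x|\le1}\big|(x-f(x))^2-(x-g(x))^2\big|.$$

Suppose that an estimator has error $O(\varepsilon)$ on every $X^g$. For $n\ge2$, let $\mathcal U_n$ be the set of $g$ for which the error is at most $n\varepsilon$ whenever $\varepsilon\le1/n$. These sets cover $\mathcal U$. By Baire's theorem, some $\mathcal U_n$ is dense in an open ball $\mathcal V\subset\mathcal U$. Shrink $\mathcal V$ so that $\Delta<1/n$ on $\mathcal V\times\mathcal V$.

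Let $f,g\in\mathcal U_n\cap\mathcal V$. For every $\varepsilon\in(\Delta(f,g),1/n]$, the sets $X^f$ and $X^g$ have a common admissible finite sample. Therefore
$$|z_f-z_g|\le2n\,\Delta(f,g). \tag{4}$$
By continuity, (4) holds for all $f,g\in\mathcal V$.

Fix $g\in\mathcal V$ and $M>0$. The function
$$w(x)=\frac{\sin M(x-z_g)}{M(x-z_g)}$$
belongs to the Banach space. Put $f=g+tw$ for small $t>0$. Since $|x-g(x)|\le\frac54|x-z_g|$ on $\mathbb R$, we have
$$\Delta(f,g)\le\frac{5t}{2M}+t^2.$$
The implicit function theorem gives
$$\frac{d}{dt}\Big|_{t=0}z_{g+tw}=\frac1{1-g'(z_g)}\ge\frac45.$$
Dividing (4) by $t$ and letting $t\to0$ yields $4/5\le5n/M$. This is false for large $M$. ∎

**Part 3.** Suppose that an estimator is eventually correct on every compact semialgebraic set. We build an MW space on which it fails, by repeatedly adding a cone point and then smoothing it below the resolution of the sample.

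Let $D\subset\mathbb R^2$ be the closed unit disc. Put
$$p_m=(1-2^{-m},0),\qquad g_m(u)=\sqrt{|u-p_m|^2+s_m^2}.$$
We choose positive numbers $c_m,\varepsilon_m,s_m$ inductively, starting from $c_1=1/2$ and $\varepsilon_0=1$. At stage $m$, let $X^m$ be the graph over $D$ of
$$\sum_{i<m}c_ig_i(u)+c_m|u-p_m|.$$
This set is semialgebraic. Its isolated cone point over $p_m$ lies in $\Sigma_0X^m$. So we can choose $\varepsilon_m\le\varepsilon_{m-1}/2$ and a finite set $A_m$ with $d_H(A_m,X^m)\le\varepsilon_m/2$, such that the estimator answers "nonempty" on $(A_m,\varepsilon_m)$. Then put
$$s_m=\varepsilon_m/4,\qquad c_{m+1}=\min\big(2^{-(m+1)^2},\ \varepsilon_m/24\big).$$

Let $X$ be the graph over $D$ of $f=\sum_mc_mg_m$. Since $g_i\le3$ on $D$,
$$d_H(X,X^m)\le s_m+3\sum_{i>m}c_i\le\varepsilon_m/2.$$
So every $(A_m,\varepsilon_m)$ is an admissible input for $X$. It remains to show that $X$ is an MW space with $\Sigma_0X=\emptyset$.

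Each $g_m$ is smooth. For $k\ge1$ it satisfies $|D^kg_m(u)|\le C_k|u-p_m|^{1-k}$, with $C_k$ independent of $m$. We also have $c_m\le2^{-m^2}$ and $d(p_m,\partial D)=2^{-m}$. It follows that $f$ is $C^1$ on $\mathbb R^2$, is $C^\infty$ on the open disc, and has a $C^\infty$ restriction to $\partial D$. So the graphs over the open disc and over $\partial D$ are smooth strata. The tangent cones along the second stratum are half-planes, which gives (T).

The gradient $\nabla g_m(u)$ consists of the first two coordinates of the unit vector along $(u-p_m,s_m)$. The inequality $\big|a/|a|-b/|b|\big|\le2|a-b|/|b|$ therefore gives, for $u\in D$ and $v\in\partial D$,
$$|\nabla f(u)-\nabla f(v)|\le L|u-v|,\qquad L=\sum_m2^{m+1}c_m<\infty.$$
Integrating along the segment from $u$ to $v$, we obtain
$$|f(v)-f(u)-\nabla f(u)\cdot(v-u)|\le2L|u-v|^2.$$
So $\beta(x,y)\le2L|x-y|$ for $x$ in the open stratum and $y$ in the boundary stratum. For two points of the same stratum, a linear bound holds locally by smoothness. This proves Whitney's condition (b) and (Ł).

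Thus $X$ is an MW space whose canonical strata have dimensions $2$ and $1$, and $\Sigma_0X=\emptyset$. The estimator is wrong on $(A_m,\varepsilon_m)$ for every $m$, and $\varepsilon_m\to0$. ∎
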